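\documentclass[11pt]{amsart}
\usepackage{amssymb}

\parskip=\smallskipamount
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cB}{\overline{\mathbb{B}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\wt}{\widetilde}
\def\di{\partial}
\def\dibar{\bar\partial}
\def\bs{\setminus}
\def\e{\epsilon}

\begin{document}
\title[Theta series and proper holomorphic maps]
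{Theta series and proper holomorphic maps \\ of strongly pseudoconvex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, in full generality, of the theorem of
Drinovec Drnov\v sek and Forstneri\v c on approximation by proper
holomorphic maps from strongly pseudoconvex Stein domains to $q$-convex
manifolds (Theorem \ref{Main}). The known proof depends on a lifting lemma
of Dor. We replace this lemma by an explicit formula. On a domain of
dimension $d$ we write down $d$ theta series, in Darboux coordinates of the
boundary, that cannot all be small at the same boundary point
(Section \ref{theta}). They are only approximately holomorphic, and the
rest of the lifting process is a compactness argument. Critical levels are
passed by adding a radial function in a real Morse chart.
\end{abstract}
\maketitle

\section{Introduction}
Which complex manifolds contain a proper holomorphic image of a given
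strongly pseudoconvex domain? Drinovec Drnov\v sek and Forstneri\v c
found a general sufficient condition, first for bordered Riemann surfaces
\cite{DF07} and then in all dimensions \cite{DF10}. The purpose of this
paper is to give a simpler proof of the latter result.

In local holomorphic coordinates $x=(x_1,\ldots,x_n)$, the
{\em Levi form} of a smooth real function $\rho$ is
\[
  \cL_\rho(x;v)=\sum_{j,l=1}^n
  \frac{\di^2\rho(x)}{\di x_j\di\bar x_l}\,v_j\bar v_l .
\]
One calls $\rho$ {\em $q$-convex} if this form has at least $n-q+1$
positive eigenvalues everywhere. We write $J$ for the complex structure
and $d^c\rho=-d\rho\circ J=\I(\dibar-\di)\rho$. Distances in the target
manifold, which we may take to be connected, refer to a complete
Riemannian metric.

\begin{theorem}[{\cite[Theorem 1.1]{DF10}}]
\label{Main}
Let $\Omega$ be an open set in a complex manifold $X$ of dimension $n$.
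Let $\rho\colon\Omega\to(0,+\infty)$ be a smooth Morse function, with at
least $r$ positive Levi eigenvalues everywhere, such that
$\rho^{-1}([c,c'])$ is compact whenever $0<c<c'$. Let $D\Subset S$ be a
strongly pseudoconvex domain with smooth boundary in a Stein manifold $S$
of dimension $d$. Suppose that one of the following holds:
\begin{itemize}
\item[(a)] $r\ge 2d$;
\item[(b)] $r\ge d+1$, and all Morse indices of $\rho$ are at most $2(n-d)$.
\end{itemize}
Let $f_0\colon\bar D\to X$ be continuous and holomorphic in $D$, with
$f_0(bD)\subset\Omega$. Given a compact set $K\subset D$, a finite set
$\sigma\subset D$, an integer $k\ge0$ and a number $\e>0$, there is a
holomorphic map $f\colon D\to X$ such that
\begin{itemize}
\item[(i)] $\dist(f,f_0)<\e$ on $K$,
\item[(ii)] the $k$-jets of $f$ and $f_0$ coincide on $\sigma$, and
\item[(iii)] $f(z)\in\Omega$ for all $z$ near $bD$, and
$\rho(f(z))\to+\infty$ as $z\to bD$.
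\end{itemize}
\end{theorem}

If $\rho$ is the restriction of an exhaustion function on $X$, then
(iii) says that $f$ is proper.

As noted in \cite{DF10}, (a) is a special case of (b). Indeed, at a
critical point let $N$ be a real subspace on which the Hessian is negative
definite, and let $\Pi$ be a complex $r$-dimensional subspace on which
$\cL_\rho$ is positive definite. Then $N\cap\Pi$ contains no complex line,
so $\dim_\R N\le r+2(n-r)=2n-r$. {\em From now on we assume (b) and set
$q=n-d$}, so that $q$-convexity means $d+1$ positive Levi eigenvalues.

The proof in \cite{DF10} lifts the image of $bD$ to higher and higher
levels of $\rho$. For $d>1$ its core is a local form of a delicate lemma
of Dor \cite[Lemma 1]{Dor}, which is quoted there without proof. The local
corrections are assembled by gluing sprays over strongly pseudoconvex
Cartan pairs, in a double induction that tracks the boundary through the
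charts of $X$. Critical points are treated by means of a complex normal
form. Later papers that use or adapt the result \cite{FSS,DF23} refer back
to this argument, and we know of no earlier proof that avoids Dor's lemma.

We also lift the boundary, but we separate the role of $D$ from that of $X$.
On $\bar D$ we construct bounded maps $g_\nu$ to $\C^d$ that tend to zero
in $D$ and stay away from zero on a fixed piece of $bD$. We ask only that
$\dibar g_\nu$ be {\em bounded}, and this is why a formula suffices.
In $X$ we take a smooth family of holomorphic $d$-balls $\Phi(x,\cdot)$,
centered at $x$, along which $\rho$ increases. For a holomorphic map $f$,
the composition $\Phi(f,g_\nu)$ has the desired effect on $\rho$ with no
error term, and a compactness argument shows that it is close to a
holomorphic map. A second compactness argument gives a gain in $\rho$ that
does not depend on $f$. Neither Cartan pairs nor a complex normal form
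are needed.

Several ideas are taken from earlier work. Lifting along the zero set of
the Levi polynomial is the method of Forstneri\v c and Globevnik \cite{FG}
and of Dor \cite{Dor}. Functions that concentrate along complex tangential
directions were used to reach low codimension by Stens\o nes \cite{Sten},
Hakim \cite{Hakim} and Dor, following the construction of inner functions
in \cite{HS,Low}. The terms of our series are Gaussian beams
(cf.\ \cite{Ralston}). Lattice sums of approximately holomorphic Gaussians
are familiar from Donaldson's work \cite{Don}, and shifted lattices from
dimension theory \cite{Ostrand}. The first compactness argument expresses
the tightness of the algebra $\cA(D)$ in the sense of Cole and Gamelin
\cite{CG}. Gluing by the inverse function theorem is adapted from
\cite[Lemma 3.2]{F07}. The plan of passing a critical level by general
position and an auxiliary function comes from \cite{F03,DF07,DF10}; only
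our choice of that function is different.

Let $\cA(D)$ be the algebra of continuous functions on $\bar D$ that are
holomorphic in $D$. Apart from the theorems of Darboux and Morse and basic
facts on Stein manifolds (see \cite{Fbook}), we quote two results. Neither
concerns proper maps. The second, and a sup-norm version of the estimate
in the first, are also used in \cite{DF10}.
\begin{itemize}
\item[(A)] (Kerzman \cite{Kerzman}; for the last assertion see also
\cite[Theorem 24]{FFW}.) There is a linear operator $T$ from the space of
smooth, bounded, $\dibar$-closed $(0,1)$-forms on $D$ to the H\"older space
$\cC^{1/4}(\bar D)$ such that $\dibar T\beta=\beta$ and
$\|T\beta\|_{\cC^{1/4}}\le C\sup_D|\beta|$. Every function in $\cA(D)$ is a
uniform limit of functions holomorphic near $\bar D$.
\item[(B)] (Forstneri\v c \cite[Corollary 1.3]{F07}; for another proof see
Poletsky \cite{Pol}.) If $f\colon\bar D\to X$ is continuous and
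holomorphic in $D$, then its graph has an open Stein neighborhood in
$S\times X$.
\end{itemize}

{\em Organization of the paper.}
The auxiliary function for a critical level is constructed in
\S\ref{critical}, and the maps $g_\nu$ in \S\ref{theta}. In \S\ref{sprays}
we approximate $\Phi(f,g_\nu)$ by holomorphic maps. These results are
combined in \S\ref{proof}.

\section{Modifying a $q$-convex function at a critical level}
\label{critical}
The following lemma gives a function $\tau$, close to $\rho$, for which all
points slightly below the level $\{\rho=c\}$ count as being above that
level, except for those on the stable discs of the critical points.

\begin{lemma}
\label{crossing}
Suppose that $0<c<c'$ and that $\rho$ has no critical values in $(c,c')$.
For every $\e>0$ there exist a smooth $q$-convex function $\tau$ on
$\Omega$, a number $\eta>0$, and a finite union $E$ of submanifolds of real
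dimension at most $2(n-d)$, such that
\begin{itemize}
\item[(i)] $\rho\le\tau\le\rho+\e$,
\item[(ii)] $\tau$ has no critical values in $(c,c')$, and
\item[(iii)] $\tau>c$ on $\{\rho>c-\eta\}\bs E$.
\end{itemize}
\end{lemma}

\begin{proof}
There are finitely many critical points on $\{\rho=c\}$, possibly none.
The Morse lemma gives disjoint closed balls $\{|\xi|\le s_0\}$ around them,
with smooth real coordinates $\xi=(\xi',\xi'')$ in which
$\rho=c-|\xi'|^2+|\xi''|^2$. Let $E$ be the union of the discs
$\{\xi''=0,\ |\xi|<s_0\}$.

Choose a smooth, bounded, nondecreasing function $h$ on $[0,\infty)$ such
that $h(t)\le 2t$, with equality for $t\le1$. Choose a smooth function
$\chi\colon[0,\infty)\to[0,1]$ that equals $1$ near $0$ and vanishes on
$[s_0/2,\infty)$. For small $\lambda>0$ set
\[
  \psi(s)=\int_0^s\lambda\,h(t/\lambda)\,\chi(t)\,dt .
\]
Then $\psi(s)\le s^2$, with equality for $s\le\lambda$. Moreover,
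$0\le\psi'\le C\lambda$ and $\psi''\ge-C\lambda$, with $C$ independent of
$\lambda$. Define
\[
  \tau=\rho+\psi(|\xi|)\ \text{ in the balls},\qquad
  \tau=\rho+\psi(s_0)\ \text{ elsewhere}.
\]
This function is smooth, and (i) holds for small $\lambda$.

In the coordinates $\xi$, the gradient of $\psi(|\xi|)$ is $O(\lambda)$,
and the eigenvalues of its Hessian are $\psi''\ge-C\lambda$ and
$\psi'/|\xi|\ge0$. By the chain rule its Levi form is at least
$-C'\lambda|v|^2$. Since the balls are compact, $\tau$ is $q$-convex for
small $\lambda$.

In a ball we have $\di\tau/\di\xi''=(2+\psi'/|\xi|)\,\xi''$. A critical
point of $\tau$ therefore satisfies $\xi''=0$, and there
$\tau=c-|\xi|^2+\psi(|\xi|)\le c$. The other critical values of $\tau$
are critical values of $\rho$, different from $c$, increased by
$\psi(s_0)=O(\lambda)$. The critical values of $\rho$ do not accumulate at
$c$, so (ii) holds for small $\lambda$.

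Finally, let $\eta=\lambda^2$. Where $|\xi|\le\lambda$ we have
$\tau=c+2|\xi''|^2$, and everywhere else $\tau\ge\rho+\eta$.
This gives (iii).
\end{proof}

\section{Theta series on a strongly pseudoconvex boundary}
\label{theta}
This section concerns only the domain $D$. Let $\cB$ be the closed unit
ball in $\C^d$.

\begin{definition}
\label{admissible}
A sequence of smooth maps $g_\nu\colon\bar D\to\cB$ $(\nu=1,2,\ldots)$ is
{\em admissible} if
\begin{itemize}
\item[(i)] all $g_\nu$ vanish outside a fixed compact subset of a
coordinate ball $O\subset S\bs\sigma$,
\item[(ii)] $\dibar g_\nu$ is bounded on $\bar D$, uniformly in $\nu$, and
\item[(iii)] $g_\nu\to0$ uniformly on compacts in $D$.
\end{itemize}
\end{definition}

\begin{proposition}
\label{series}
For every $p\in bD$ there exist an open neighborhood $V$ of $p$ in $bD$,
a number $\kappa>0$, and an admissible sequence $g_\nu$ such that
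$|g_\nu|\ge\kappa$ on $V$ for all $\nu$.
\end{proposition}

\begin{proof}
{\em Step 1: Coordinates.}
Let $u$ be a defining function of $D=\{u<0\}$, and let $\alpha$ be the
restriction of $d^cu$ to $bD$. Then $H=\ker\alpha$ is the complex tangent
bundle of $bD$. The form $\omega=d\alpha|_H$ is $J$-invariant, and
$\omega(v,Jv)>0$ for $v\ne0$ by strong pseudoconvexity. Thus $\alpha$ is a
contact form. Darboux's theorem \cite[Theorem 2.5.1]{Geiges} gives
coordinates $(x,y,t)\in\R^{d-1}\times\R^{d-1}\times\R$ on $bD$ near $p$
such that
\[
  \alpha=dt-y\cdot dx,\qquad \omega=\sum_j dx_j\wedge dy_j .
\]
(If $d=1$, then $x$ and $y$ are absent and the series below has one term.)

The field $J\di_t$ is transverse to $bD$, since $du(J\di_t)=-1$.
Extend $x,y,t$ to smooth real functions near $p$ in $S$ whose differentials
annihilate $J\di_t$ along $bD$. As $d^cu(J\di_t)=du(\di_t)=0$, the identity
$d^cu=dt-y\cdot dx$ holds on the whole tangent space
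$TS=H\oplus\C\di_t$ at points of $bD$. Its $(0,1)$-part reads
\begin{equation}
\label{first}
  \dibar(u+\I t)=\I\,y\cdot\dibar x\qquad\text{at points of } bD.
\end{equation}

The vectors $e_j=\di_{x_j}+y_j\di_t$ $(1\le j<d)$ lie in $H$ and satisfy
$\omega(e_j,e_l)=0$. Their real span thus contains no complex line, so
they form a complex basis of $H$. Let $\zeta_j$ be the $\C$-linear forms on
$TS$ with $\zeta_j(e_l)=\delta_{jl}$ and $\zeta_j(\di_t)=0$. The kernel of
$dy$ is spanned by $\di_t$, $J\di_t$ and the $e_j$, and $\zeta-dx$
vanishes on it. Hence $\zeta=dx+\I A\,dy$ for a smooth complex matrix
function $A=P+\I Q$. Since $\zeta$ has no $(0,1)$-part,
\begin{equation}
\label{second}
  \I\,\dibar x=A\,\dibar y\qquad\text{at points of } bD.
\end{equation}
The matrix $G_{jl}=\omega(e_j,Je_l)$ is symmetric and positive definite,
and on $H$
\[
  \omega=\sum_{j,l}G_{jl}\,\Re\zeta_j\wedge\Im\zeta_l
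        =\sum_j(dx-Q\,dy)_j\wedge(GP\,dy)_j .
\]
Comparison with $\sum dx_j\wedge dy_j$ gives $GP=I$ and $Q=Q^T$. So $A$ is
symmetric and $P$ is positive definite.

Let $M=P(p)^{1/2}$. Replacing $(x,y,A)$ by $(M^{-1}x,My,M^{-1}AM^{-1})$
preserves (\ref{first}) and (\ref{second}) and gives $P(p)=I$. Extend $A$
smoothly off $bD$ as a symmetric matrix. Choose a coordinate ball
$O\subset S\bs\sigma$ around $p$, so small that all these functions are
defined near $\bar O$ and
\begin{equation}
\label{nearI}
  \|P-I\|\le \frac1{2d^2}\qquad\text{on } O.
\end{equation}

{\em Step 2: The series.}
Write $A[v]=v\cdot Av$. For $a\in\R^{d-1}$ let
\[
  \phi_a=u+\I t-\I\,a\cdot x-\tfrac12A[y-a].
\]
On $\bar D\cap O$ we have $-\Re\phi_a\ge|u|+\frac14|y-a|^2$. Since $A$ is
symmetric,
\[
  \dibar\phi_a=\bigl(\dibar(u+\I t)-\I\,y\cdot\dibar x\bigr)
  +(y-a)\cdot\bigl(\I\,\dibar x-A\,\dibar y\bigr)-\tfrac12(\dibar A)[y-a].
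\]
The two expressions in large parentheses are $O(|u|)$ by (\ref{first}) and
(\ref{second}). Hence, with constants independent of $a$,
\begin{equation}
\label{phase}
  |\dibar\phi_a|\le C\bigl(|u|+|y-a|^2\bigr)\le 4C\,|\Re\phi_a|
  \qquad\text{on }\bar D\cap O.
\end{equation}

Fix $R\ge1$ such that
$\sum_{m\in\Z^{d-1}\bs\{0\}}e^{-R|m|^2/(4d)}\le\frac12$.
For $j=1,\ldots,d$ set
\[
  \Lambda_j=\Z^{d-1}+\tfrac jd\,(1,\ldots,1),\qquad
  \theta_{\nu,j}=\sum_{a\in\nu^{-1}\Lambda_j}e^{R\nu^2\phi_a}.
\]
For each $\nu$ the series converges uniformly on $O$ with all derivatives.
By (\ref{phase}) and the inequality $se^{-s}\le e^{-s/2}$ $(s\ge0)$,
we have on $\bar D\cap O$
\[
  |e^{R\nu^2\phi_a}|+|\dibar e^{R\nu^2\phi_a}|
  \le C_1e^{R\nu^2\Re\phi_a/2}
  \le C_1e^{\nu^2u/2}\,e^{-|\nu y-\nu a|^2/8}.
\]
Summing over $\nu a\in\Lambda_j$ gives, with $C_2$ independent of $\nu$,
\begin{equation}
\label{upper}
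  |\theta_{\nu,j}|+|\dibar\theta_{\nu,j}|\le C_2\,e^{\nu^2u/2}
  \qquad\text{on }\bar D\cap O.
\end{equation}

{\em Step 3: The lower bound.}
Fix $\nu$ and a point of $bD\cap O$. A real number is at distance greater
than $\frac12-\frac1{2d}$ from $\Z+\frac jd$ for at most one
$j\in\{1,\ldots,d\}$. The vector $\nu y$ has only $d-1$ components. So there
exist $j$ and $a\in\nu^{-1}\Lambda_j$ such that all components of
$v=\nu y-\nu a$ have modulus at most $\frac12-\frac1{2d}$.

Let $0\ne m\in\Z^{d-1}$. Since $\sum|m_l|\le|m|^2$, we have
$m\cdot(m-2v)\ge|m|^2/d$. Also $|m-2v|\le d\,|m|$. By (\ref{nearI}),
\[
  P[v-m]-P[v]=m\cdot P(m-2v)\ge\frac{|m|^2}{2d}.
\]
At our point, the term of $\theta_{\nu,j}$ with index $a+m/\nu$ has modulus
$e^{-RP[v-m]/2}$. By the choice of $R$, the term with index $a$ is at least
twice as large as all the others together. Therefore
\begin{equation}
\label{lower}
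  |\theta_{\nu,j}|\ge\tfrac12e^{-RP[v]/2}\ge\tfrac12e^{-Rd}.
\end{equation}

Let $\chi$ be a smooth function with compact support in $O$ such that
$0\le\chi\le(dC_2)^{-1}$ and $\chi(p)>0$. The sequence
$g_\nu=\chi\,(\theta_{\nu,1},\ldots,\theta_{\nu,d})$ is admissible by
(\ref{upper}), and (\ref{lower}) gives the required bound near $p$.
\end{proof}

\begin{remark}
The model is the Siegel domain $u=\Re z_0+\frac12|y|^2<0$, where
$z_0\in\C$ and $z=x+\I y\in\C^{d-1}$. There $t=\Im z_0$, $A=I$ and
$\phi_a=z_0-\I\,a\cdot z-\frac12|a|^2$. So the $\theta_{\nu,j}$ are
$e^{R\nu^2z_0}$ times classical theta functions of $z$ that have no
common zero.
\end{remark}

\section{Sprays and holomorphic approximation}
\label{sprays}
Let $\cA$ be the set of continuous maps $\bar D\to X$ that are holomorphic
in $D$ and have the same $k$-jets on $\sigma$ as $f_0$. We give $\cA$ the
topology of uniform convergence.

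\begin{definition}
Let $D'\subset S$ be an open Stein neighborhood of $\bar D$, and let
$P\subset\C^N$ be an open ball centered at $0$. A holomorphic map
$s\colon D'\times P\to X$ is a {\em spray} if $s(\cdot,t)\in\cA$ for all
$t\in P$ and $s(z,\cdot)$ is a submersion for all $z\in D'\bs\sigma$.
Its {\em core} is $s(\cdot,0)$.
\end{definition}

The next lemma is a standard consequence of (A) and (B).

\begin{lemma}
\label{dense}
The cores of sprays are dense in $\cA$. If $E\subset X$ is a finite union
of submanifolds of real dimension at most $2(n-d)$, then the maps $f$ with
$f(bD)\cap E=\emptyset$ are also dense in $\cA$.
\end{lemma}

\begin{proof}
Let $f\in\cA$. Embed a Stein neighborhood $Y$ of its graph, given by (B),
as a closed submanifold of some $\C^M$. A neighborhood $Y'$ of $Y$ in
$\C^M$ admits a holomorphic retraction onto $Y$, which is a submersion if
$Y'$ is small enough. Composing it with the projection to $X$ gives a
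holomorphic submersion $\pi\colon Y'\to X$, and $f=\pi\circ F$ with
$F\in\cA(D)^M$.

By (A) we can approximate $F$ by a map $\wt F$ holomorphic near $\bar D$.
The $k$-jets of $\wt F-F$ on $\sigma$ are then small. We remove them by
adding to $\wt F$ a small element of a fixed finite dimensional space of
holomorphic maps $S\to\C^M$ that realizes all such jets. Choose
holomorphic functions $h_1,\ldots,h_m$ on $S$ whose $k$-jets vanish on
$\sigma$ and that have no other common zeros. Then
\[
  s(z,t)=\pi\Bigl(\wt F(z)+\sum_{l=1}^m h_l(z)\,t_l\Bigr),\qquad t_l\in\C^M,
\]
is a spray for small $D'$ and $P$, and its core is close to $f$.

The restriction $s\colon bD\times P\to X$ is a submersion, so the preimage
of $E$ has codimension at least $2d>\dim_\R bD$. Its projection to $P$ has
measure zero. Thus $s(bD,t)\cap E=\emptyset$ for almost every $t$.
\end{proof}

\begin{definition}
\label{deformation}
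A {\em local deformation} of $X$ is a smooth map $\Phi\colon X\times\cB\to X$,
holomorphic in the second variable, such that $\Phi(x,0)=x$ and the
following holds. There are a holomorphic coordinate neighborhood $U$ and a
compact set $Z\subset U$ such that $\Phi(U\times\cB)\subset U$, and
$\Phi(x,w)=x$ whenever $x\notin Z$.
\end{definition}

Such a map has bounded differential, so it is Lipschitz. It is not required
to be holomorphic in $x$. The following result plays the part that the
approximate Riemann--Hilbert problem plays for curves in \cite{DF07}.

\begin{proposition}
\label{RH}
Let $f\in\cA$, let $\Phi$ be a local deformation, and let $g_\nu$ be an
admissible sequence. For every $\e>0$ there are arbitrarily large $\nu$
for which some $f_\nu\in\cA$ satisfies
\[
  \dist\bigl(f_\nu(z),\Phi(f(z),g_\nu(z))\bigr)<\e,\qquad z\in\bar D.
\]
\end{proposition}

\begin{proof}
Since $\Phi$ is Lipschitz, Lemma \ref{dense} allows us to assume that $f$
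is the core of a spray $s\colon D'\times P\to X$. Let $O$ and $U$ be as in
Definitions \ref{admissible} and \ref{deformation}, and identify $U$ with
an open set in $\C^n$. There is a compact set
$B\subset\bar D\cap O\cap f^{-1}(U)$ such that $\Phi(f,g_\nu)=f$ on
$\bar D\bs B$ for all $\nu$.

{\em Step 1: A holomorphic displacement.}
The difference $v_\nu=\Phi(f,g_\nu)-f$, extended by zero outside $B$, is a
smooth map $\bar D\to\C^n$. It tends to zero uniformly on compacts in $D$.
Since $\Phi$ is holomorphic in $w$, the only derivatives of $g_\nu$ that
occur in $\dibar v_\nu$ are those in $\dibar g_\nu$. Hence the forms
$\dibar v_\nu$ are uniformly bounded.

By (A) and the Arzel\`a--Ascoli theorem we may pass to a subsequence along
which $T\dibar v_\nu$ converges uniformly on $\bar D$ to a map $h$. The
holomorphic maps $T\dibar v_\nu-v_\nu$ converge to $h$ uniformly on
compacts in $D$, so $h\in\cA(D)^n$. Thus
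\[
  \wt v_\nu=v_\nu-T\dibar v_\nu+h\in\cA(D)^n,\qquad
  \sup_{\bar D}|\wt v_\nu-v_\nu|\to0 .
\]
In particular, $\wt v_\nu\to0$ uniformly on $\bar D\bs B$.

{\em Step 2: Gluing $f+\wt v_\nu$ to $f$.}
Choose a relatively open set $W\subset\bar D$ with
$B\subset W\Subset O\cap f^{-1}(U)$, and shrink $P$ so that
$s(\overline W\times P)\subset U$. Let $\chi$ be a smooth function on
$\bar D$, with compact support in $W$, that equals $1$ near $B$. Let $\cH$
be the Banach space of bounded continuous functions on $W\bs B$ that are
holomorphic in $D\cap(W\bs B)$. For $\gamma\in\cH^N$ set
\begin{align*}
  T_0\gamma&=\chi\gamma-T(\gamma\,\dibar\chi) &&\text{on }\bar D\bs B,\\
  T_1\gamma&=(\chi-1)\gamma-T(\gamma\,\dibar\chi) &&\text{on } W,
\end{align*}
where the products are extended by zero. These maps are continuous,
holomorphic at points of $D$, and bounded by a constant times
$\|\gamma\|$. On $W\bs B$ we have $T_0\gamma-T_1\gamma=\gamma$. Hence
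\[
  \Gamma(\gamma)=s(\cdot,T_0\gamma)-s(\cdot,T_1\gamma)
\]
is a $\cC^1$ map from a neighborhood of $0$ in $\cH^N$ to $\cH^n$, with
$\Gamma(0)=0$ and $d\Gamma_0(\gamma)=\di_ts(\cdot,0)\,\gamma$.

Over the Stein manifold $D'\cap O$, the map $\di_ts(\cdot,0)$ is a
surjection from the trivial bundle onto $f^*TX$. By Cartan's Theorem B it
has a holomorphic right inverse, and this is bounded on $\overline W$.
So $d\Gamma_0$ has a bounded right inverse. For large $\nu$, the inverse
function theorem now gives $\gamma_\nu\in\cH^N$ such that
$\Gamma(\gamma_\nu)=\wt v_\nu|_{W\bs B}$ and $\gamma_\nu\to0$. Set
\[
  f_\nu=s(\cdot,T_0\gamma_\nu)\ \text{ on }\bar D\bs B,\qquad
  f_\nu=s(\cdot,T_1\gamma_\nu)+\wt v_\nu\ \text{ on } W.
\]
The two expressions agree on $W\bs B$, and the uniform distance of each
from $\Phi(f,g_\nu)$ tends to zero. The second has values in $U$ for large
$\nu$, because $\Phi(f(\overline W)\times\cB)$ is a compact subset of $U$.
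So $f_\nu\colon\bar D\to X$ is well defined, continuous, and holomorphic
in $D$. Near a point $z_0\in\sigma$ the first expression applies, and in
local coordinates $s(z,t)-f(z)=O(|z-z_0|^{k+1})$, locally uniformly in $t$.
Hence $f_\nu\in\cA$.
\end{proof}

\section{Proof of Theorem \ref{Main}}
\label{proof}
We begin with the usual construction of holomorphic balls on which a
$q$-convex function increases.

\begin{lemma}
\label{balls}
Let $\tau$ be a smooth $q$-convex function on $\Omega$, and let
$d\tau(x_0)\ne0$. There exist an open neighborhood $U'\Subset\Omega$ of
$x_0$ and a local deformation $\Phi$, with
$\Phi(\Omega\times\cB)\subset\Omega$, such that
\[
  \tau(\Phi(x,w))>\tau(x)\ \text{ if } x\in U',\ w\ne0,\qquad
  \Phi(x,w)=x\ \text{ if } x\notin U'.
\]
\end{lemma}

\begin{proof}
In a coordinate neighborhood $U\subset\Omega$ of $x_0$, Taylor's formula
gives
\[
  \tau(x+v)=\tau(x)+2\Re\bigl(\ell_x(v)+Q_x(v)\bigr)+\cL_\tau(x;v)+O(|v|^3),
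\]
where $\ell_x=\di\tau(x)$ and $Q_x$ is a holomorphic quadratic form.
Since $\cL_\tau$ has $d+1$ positive eigenvalues, it is positive definite at
$x_0$ on the image of an injective linear map
$\iota\colon\C^d\to\ker\ell_{x_0}$. For $x$ near $x_0$ choose
$e_x\in\C^n$, smooth in $x$, with $\ell_x(e_x)=1$. Set
\[
  \iota_xw=\iota w-\ell_x(\iota w)\,e_x,\qquad
  v_x(w)=\iota_xw-Q_x(\iota_xw)\,e_x .
\]
Then $\ell_x(v_x(w))+Q_x(v_x(w))=O(|w|^3)$. Hence
\[
  \tau(x+v_x(w))=\tau(x)+\cL_\tau(x;\iota_xw)+O(|w|^3)>\tau(x)
\]
for all $(x,w)$ near $(x_0,0)$ with $w\ne0$. Take a small smooth function
$\chi\ge0$, supported close to $x_0$, with $\chi(x_0)>0$. Let
$U'=\{\chi>0\}$, and let $\Phi(x,w)=x+v_x(\chi(x)w)$ for $x\in U'$ and
$\Phi(x,w)=x$ otherwise.
\end{proof}

Fix a compact neighborhood $L$ of $bD$ in $\bar D$ with
$f_0(L)\subset\Omega$, and consider the open subset
$\cF=\{f\in\cA\colon f(L)\subset\Omega\}$ of $\cA$. We first lift the
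boundary through an interval of regular values.

\begin{lemma}
\label{noncritical}
Let $\tau$ be a smooth $q$-convex function on $\Omega$ that has no critical
values in $(c,c')$ and for which $\tau^{-1}([c,c'])$ is compact. Let
$f\in\cF$ satisfy $\tau\circ f>c$ on $bD$. For every compact set
$K\subset D$ and every $\e>0$ there is $\wt f\in\cF$ such that
\begin{itemize}
\item[(i)] $\tau\circ\wt f>c'-\e$ on $bD$,
\item[(ii)] $\tau\circ\wt f>\tau\circ f-\e$ on $L$, and
\item[(iii)] $\dist(\wt f,f)<\e$ on $K$.
\end{itemize}
\end{lemma}

\begin{proof}
For $h\in\cF$ write $\mu(h)=\min_{bD}\tau\circ h$. We may assume that
$\mu(f)\le c'-\e$. Cover the compact set
$Z=\{\mu(f)\le\tau\le c'-\e/2\}$ by finitely many sets $U_i'$ from
Lemma \ref{balls}, with local deformations $\Phi_i$. Cover $bD$ by finitely
many sets $V_j$ from Proposition \ref{series}, with admissible sequences
$g^j_\nu$ and a common constant $\kappa$.

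Let $\mathcal W$ be the compact space of all arrays $w=(w_{ij})$ with
entries in $\cB$. Let $\Psi(\cdot,w)$ be the composition of all the maps
$\Phi_i(\cdot,w_{ij})$, in some fixed order. At a point of $\Omega$, each
factor either fixes the point or strictly increases $\tau$. Hence
\begin{equation}
\label{monotone}
  \tau(\Psi(x,w))\ge\tau(x),\qquad x\in\Omega,\ w\in\mathcal W.
\end{equation}
Equality holds only if every factor fixes $x$. For $x\in U_i'$ this forces
$w_{ij}=0$ for all $j$. So the inequality is strict on $Z\times\Sigma$, where
\[
  \Sigma=\{w\in\mathcal W\colon \max_j|w_{ij}|\ge\kappa\ \text{ for every } i\}.
\]
By compactness there is $\delta\in(0,\e/4)$ such that
\begin{equation}
\label{gain}
  \tau(\Psi(x,w))\ge\tau(x)+2\delta,\qquad x\in Z,\ w\in\Sigma.
\end{equation}

Suppose that $h\in\cF$ and $\mu(f)\le\mu(h)\le c'-\e$. Starting from $h$,
apply Proposition \ref{RH} once for each factor of $\Psi$. Since the
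$\Phi_i$ are Lipschitz, we obtain indices $\nu_{ij}$, as large as we wish,
and a map $h'\in\cA$, as uniformly close as we wish to
\[
  \hat h(z)=\Psi(h(z),w(z)),\qquad w_{ij}(z)=g^j_{\nu_{ij}}(z).
\]
The set $\hat h(L)$ lies in the compact subset $\Psi(h(L)\times\mathcal W)$
of $\Omega$, which does not depend on the indices, and
$\tau\circ\hat h\ge\tau\circ h$ on $L$. On $K$ the map $\hat h$ is close to
$h$, because $w$ is small there.

For $z\in bD$ we have $w(z)\in\Sigma$, and we claim that
$\tau(\hat h(z))\ge\mu(h)+2\delta$. If $h(z)\in Z$, this follows from
(\ref{gain}). If not, then $\tau(h(z))>c'-\e/2>\mu(h)+2\delta$, and
(\ref{monotone}) applies.

We can thus find $h'\in\cF$ with $\mu(h')>\mu(h)+\delta$ such that the pair
$(h',h)$ satisfies (ii) and (iii) with any prescribed positive number in
place of $\e$. Since $\delta$ does not depend on $h$, we get from $f$ to a
map satisfying (i) in at most $m$ steps, where $m$ is an integer greater
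than $(c'-c)/\delta$. Allowing the error $\e/m$ at each step gives
(ii) and (iii).
\end{proof}

The next lemma takes the boundary past a level that may be critical.

\begin{lemma}
\label{step}
Suppose that $0<a<c$ and that $\rho$ has no critical values in $(a,c)$.
Let $f\in\cF$ satisfy $\rho\circ f>a$ on $bD$. For every compact set
$K\subset D$ and every $\e>0$ there is $\wt f\in\cF$ such that
\[
  \rho\circ\wt f>c\ \text{ on } bD,\quad
  \rho\circ\wt f>\rho\circ f-\e\ \text{ on } L,\quad
  \dist(\wt f,f)<\e\ \text{ on } K.
\]
\end{lemma}

\begin{proof}
Choose $c'>c$ such that $\rho$ has no critical values in $(c,c')$, and let
$0<\e'<\min\{\e/3,\,c,\,(c'-c)/2\}$. Apply Lemma \ref{crossing} with $\e'$
to get $\tau$, $\eta$ and $E$. The set $\tau^{-1}([c,c'])$ is compact,
being closed in $\rho^{-1}([c-\e',c'])$.

Lemma \ref{noncritical}, applied to $\rho$ on $(a,c)$, gives $h\in\cF$ with
\[
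  \rho\circ h>c-\eta\ \text{ on } bD,\quad
  \rho\circ h>\rho\circ f-\e'\ \text{ on } L,\quad
  \dist(h,f)<\e'\ \text{ on } K.
\]
These conditions are open, so by Lemma \ref{dense} we may assume that
$h(bD)\cap E=\emptyset$. Then $\tau\circ h>c$ on $bD$. Now apply
Lemma \ref{noncritical} to $\tau$ on $(c,c')$, with the map $h$ and the
number $\e'$. Since $\rho\le\tau\le\rho+\e'$, the resulting map $\wt f$
satisfies $\rho\circ\wt f>c'-2\e'>c$ on $bD$,
$\rho\circ\wt f>\rho\circ f-3\e'$ on $L$, and $\dist(\wt f,f)<2\e'$ on $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
We may assume that $\e<\min_L\rho\circ f_0$. The critical values of $\rho$
have no accumulation point in $(0,+\infty)$. So there is a sequence
$0<c_0<c_1<\cdots$, tending to $+\infty$, such that $\rho\circ f_0>c_0$ on
$bD$ and no interval $(c_{j-1},c_j)$ contains a critical value. Choose
compact sets $K\subset K_1\subset K_2\subset\cdots$ in $D$ whose interiors
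cover $D$. Lemma \ref{step} gives, inductively, maps $f_j\in\cF$ such that
\begin{itemize}
\item[(1)] $\rho\circ f_j>c_j$ on $bD$,
\item[(2)] $\rho\circ f_j>\rho\circ f_{j-1}-2^{-j}\e$ on $L$,
\item[(3)] $\dist(f_j,f_{j-1})<2^{-j}\e$ on $K_j$, and
\item[(4)] $\rho\circ f_j<\rho\circ f_{j-1}+2^{-j}$ on $K_j\cap L$.
\end{itemize}
Here (4) holds once the approximation on $K_j$ is close enough.

By (3) the sequence converges, uniformly on compacts in $D$, to a
holomorphic map $f\colon D\to X$ with properties (i) and (ii). Let
$z\in D\cap L$. By (2) and (4) the numbers $\rho(f_j(z))$ stay in a compact
subinterval of $(0,+\infty)$. The points $f_j(z)$ therefore stay in a
compact subset of $\Omega$, and $f(z)\in\Omega$. By (2) we have
$\rho\circ f\ge\rho\circ f_j-\e$ on $D\cap L$ for every $j$. Together with
(1) this gives $\liminf_{z\to bD}\rho(f(z))\ge c_j-\e$ for every $j$,
which proves (iii).
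\end{proof}

\begin{thebibliography}{99}

\bibitem{CG}
B.\ J.\ Cole and T.\ W.\ Gamelin,
\emph{Tight uniform algebras and algebras of analytic functions},
J.\ Funct.\ Anal.\ \textbf{46} (1982), 158--220.

\bibitem{Don}
S.\ K.\ Donaldson,
\emph{Symplectic submanifolds and almost-complex geometry},
J.\ Differential Geom.\ \textbf{44} (1996), 666--705.

\bibitem{Dor}
A.\ Dor,
\emph{Immersions and embeddings in domains of holomorphy},
Trans.\ Amer.\ Math.\ Soc.\ \textbf{347} (1995), 2813--2849.

\bibitem{DF07}
B.\ Drinovec Drnov\v sek and F.\ Forstneri\v c,
\emph{Holomorphic curves in complex spaces},
Duke Math.\ J.\ \textbf{139} (2007), 203--253.

\bibitem{DF10}
B.\ Drinovec Drnov\v sek and F.\ Forstneri\v c,
\emph{Strongly pseudoconvex domains as subvarieties of complex manifolds},
Amer.\ J.\ Math.\ \textbf{132} (2010), 331--360; arXiv:0708.2155.

\bibitem{DF23}
B.\ Drinovec Drnov\v sek and F.\ Forstneri\v c,
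\emph{Proper holomorphic maps in Euclidean spaces avoiding unbounded convex sets},
arXiv:2301.01268.

\bibitem{FFW}
J.\ E.\ Forn\ae ss, F.\ Forstneri\v c and E.\ F.\ Wold,
\emph{Holomorphic approximation: the legacy of Weierstrass, Runge, Oka--Weil,
and Mergelyan}, in: Advancements in Complex Analysis, Springer, 2020, 133--192.

\bibitem{F03}
F.\ Forstneri\v c,
\emph{Noncritical holomorphic functions on Stein manifolds},
Acta Math.\ \textbf{191} (2003), 143--189.

\bibitem{F07}
F.\ Forstneri\v c,
\emph{Manifolds of holomorphic mappings from strongly pseudoconvex domains},
Asian J.\ Math.\ \textbf{11} (2007), 113--126.

\bibitem{Fbook}
F.\ Forstneri\v c,
\emph{Stein Manifolds and Holomorphic Mappings}, 2nd ed., Springer, 2017.

\bibitem{FG}
F.\ Forstneri\v c and J.\ Globevnik,
\emph{Discs in pseudoconvex domains},
Comment.\ Math.\ Helv.\ \textbf{67} (1992), 129--145.

\bibitem{FSS}
F.\ Forstneri\v c, J.\ Smrekar and A.\ Sukhov,
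\emph{On the Hodge conjecture for $q$-complete manifolds},
Geom.\ Topol.\ \textbf{20} (2016), 353--388.

\bibitem{Geiges}
H.\ Geiges,
\emph{An Introduction to Contact Topology}, Cambridge Univ.\ Press, 2008.

\bibitem{Hakim}
M.\ Hakim,
\emph{Applications holomorphes propres continues de domaines strictement
pseudoconvexes de $\C^n$ dans la boule unit\'e de $\C^{n+1}$},
Duke Math.\ J.\ \textbf{60} (1990), 115--133.

\bibitem{HS}
M.\ Hakim and N.\ Sibony,
\emph{Fonctions holomorphes born\'ees sur la boule unit\'e de $\C^n$},
Invent.\ Math.\ \textbf{67} (1982), 213--222.

\bibitem{Kerzman}
N.\ Kerzman,
\emph{H\"older and $L^p$ estimates for solutions of $\dibar u=f$ in strongly
pseudoconvex domains}, Comm.\ Pure Appl.\ Math.\ \textbf{24} (1971), 301--379.

\bibitem{Low}
E.\ L\o w,
\emph{A construction of inner functions on the unit ball in $\C^p$},
Invent.\ Math.\ \textbf{67} (1982), 223--229.

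\bibitem{Ostrand}
P.\ A.\ Ostrand,
\emph{Dimension of metric spaces and Hilbert's problem 13},
Bull.\ Amer.\ Math.\ Soc.\ \textbf{71} (1965), 619--622.

\bibitem{Pol}
E.\ A.\ Poletsky,
\emph{Stein neighborhoods of graphs of holomorphic mappings},
J.\ Reine Angew.\ Math.\ \textbf{684} (2013), 187--198.

\bibitem{Ralston}
J.\ Ralston,
\emph{Gaussian beams and the propagation of singularities},
in: Studies in Partial Differential Equations, MAA Stud.\ Math.\ 23, 1982,
206--248.

\bibitem{Sten}
B.\ Stens\o nes,
\emph{Proper holomorphic mappings from strongly pseudoconvex domains in $\C^2$
to the unit polydisc in $\C^3$}, Math.\ Scand.\ \textbf{65} (1989), 129--139.

\end{thebibliography}
\end{document}
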